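# A short proof of the equivalence theorem for generalized Wendland covariance functions under fixed domain asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevilacqua, Faouzi, Furrer and Porcu determined when two Gaussian fields with generalized Wendland (GW) covariance functions have equivalent laws on a bounded infinite subset of $\mathbb R^d$, $d\le 3$. We prove their theorem, under the same hypotheses, without hypergeometric functions. First, Fourier inversion of the gamma density expresses a GW function as a mixture of Matérn functions with complex scale, and one elementary inequality gives the tail of its spectral density. Second, Bessel's inequality and the Feldman–Hájek theorem turn this tail into a necessary and sufficient condition for equivalence. The Askey case and the comparison with the Matérn model need no separate treatment. Finally, we deduce the limit theorems for the maximum likelihood estimator of the microergodic parameter, under a weaker condition than the original one when the support is estimated.

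## 1. Introduction

When a Gaussian field is observed more and more densely on a bounded set, some of its covariance parameters may remain undetermined. Parameter values that induce equivalent Gaussian measures cannot be distinguished consistently, so a characterization of equivalence is the starting point for the study of estimation and prediction (Stein, 1999). For the Matérn model with known smoothness and $d\le3$, Zhang (2004) showed that equivalence is decided by a single combination of variance and scale, the microergodic parameter.

Bevilacqua, Faouzi, Furrer and Porcu (2019), henceforth BFFP, established the corresponding result for the compactly supported GW class. This is their Theorem 4, and their Theorems 5 and 6 add sufficient conditions for the equivalence of a GW and a Matérn measure. Their proof starts from the evaluation of the GW spectral density as a ${}_1F_2$ function (Zastavnyi, 2006) and from its expansion at infinity into algebraic and oscillating parts (Chernih and Hubbert, 2014). The expansion is inserted into the criterion of Skorokhod and Yadrenko (1973). Necessity is referred to Zhang (2004), and the Askey case is treated as a parallel problem.

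The extensions to multivariate fields (Bachoc et al., 2022) and to the Gauss hypergeometric class (Bevilacqua et al., 2025) also start from the ${}_1F_2$ formula. Castruccio (2026) gives a general dichotomy for densities with a power-law expansion. There the expansion is a hypothesis, and orthogonality is obtained for sets with nonempty interior.

Our proof rests on the observation that the Matérn and GW functions are the same integral transform of $e^{-u}$ and $(1-u)_+^{\mu-1}$, respectively. The second weight is a superposition of complex exponentials. Hence the GW spectral density is an absolutely convergent integral of Matérn densities, and its tail can be estimated by taking absolute values under the integral sign. The oscillating part is never computed. Apart from textbook analysis and two classical formulas for the Matérn model, the only result quoted in the proof is the Feldman–Hájek theorem.

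Section 2 introduces the two models and derives the spectral tail. Section 3 proves the equivalence theorem. Section 4, which is not needed for that proof, treats maximum likelihood (ML) estimation. Section 5 concludes.

## 2. Matérn and generalized Wendland models and their spectral densities

Fix a dimension $d\ge1$ and a smoothness parameter $\kappa\ge0$, and put

$$\nu=\kappa+\frac12,\qquad \lambda=\nu+\frac d2\ \ge 1,\qquad c=\frac{\Gamma(\lambda)}{\pi^{d/2}\Gamma(\nu)}.$$

If $\phi(\|\cdot\|)$ is integrable on $\mathbb R^d$, we write

$$\widehat\phi(z)=(2\pi)^{-d}\int_{\mathbb R^d}e^{-i\omega'x}\phi(\|x\|)\,dx,\qquad z=\|\omega\|.$$

This function is bounded and continuous. If $\phi$ is a covariance function, then $\widehat\phi\ge0$ is its spectral density. Complex powers are principal values, and $C$ denotes a finite constant that may change from line to line.

The Matérn model with scale $\alpha>0$ and variance $\sigma^2>0$, and its spectral density (Stein, 1999), are

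$$\mathcal M_{\nu,\alpha,\sigma^2}(r)=\sigma^2\frac{2^{1-\nu}}{\Gamma(\nu)}\Big(\frac r\alpha\Big)^{\nu}\mathcal K_\nu\Big(\frac r\alpha\Big),\qquad
\widehat{\mathcal M}_{\nu,\alpha,\sigma^2}(z)=\frac{c\,\sigma^2\alpha^{-2\nu}}{(\alpha^{-2}+z^2)^{\lambda}}. \tag{1}$$

By formula 9.6.23 of Abramowitz and Stegun (1970), $\mathcal K_\nu(r)$ is a constant multiple of $r^\nu\int_1^\infty e^{-rv}(v^2-1)^\kappa\,dv$. Changing variables, and fixing the constant at $r=0$, we get for $w>0$

$$G_w(r):=\frac1{\Gamma(2\nu)}\int_r^\infty(u^2-r^2)^\kappa e^{-wu}\,du=w^{-2\nu}\mathcal M_{\nu,1/w,1}(r). \tag{2}$$

The GW model with support $\beta>0$ and variance $\sigma^2>0$ is $\varphi_{\mu,\kappa,\beta,\sigma^2}(r)=\sigma^2\varphi_{\mu,\kappa}(r/\beta)$, where

$$\varphi_{\mu,\kappa}(r)=\frac{A_\mu}{\Gamma(2\nu)}\int_r^\infty(u^2-r^2)^\kappa(1-u)_+^{\mu-1}\,du,\qquad A_\mu=\frac{\Gamma(\mu+2\nu)}{\Gamma(\mu)}. \tag{3}$$

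For $\kappa>0$ this is the second form of the definition in BFFP. For $\kappa=0$ it is the Askey function $(1-r)_+^\mu$. We always assume $\mu>\lambda$. This lies within the range $\mu\ge\lambda$ in which (3) is a covariance function on $\mathbb R^d$ (Gneiting, 2002; Zastavnyi, 2006), so the Gaussian measures considered below exist.

Comparing (2) with (3) leads to the following representation.

**Lemma 1.** *For $t\in\mathbb R$, let $w=1+it$ and $q(t)=\Gamma(\mu)e^{w}w^{-\mu}/(2\pi)$. Then $\int_{\mathbb R}q(t)\,dt=1$, and*

$$\varphi_{\mu,\kappa}(r)=A_\mu\int_{\mathbb R}G_w(r)\,q(t)\,dt,\qquad
\widehat\varphi_{\mu,\kappa}(z)=cA_\mu\int_{\mathbb R}\frac{q(t)}{(w^2+z^2)^{\lambda}}\,dt, \tag{4}$$

*where $G_w$ is defined by the integral in (2).*

*Proof.* We have $\int_0^\infty x^{\mu-1}e^{-x}e^{-itx}\,dx=\Gamma(\mu)w^{-\mu}$, which is integrable in $t$ because $\mu>1$. Fourier inversion at $x=1-u$ gives

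$$(1-u)_+^{\mu-1}=\int_{\mathbb R}e^{-wu}q(t)\,dt .$$

Taking $u=0$ shows that $q$ has integral one. Substituting in (3) gives the first identity in (4).

By (1) and (2), $\widehat G_w(z)=c(w^2+z^2)^{-\lambda}$ for real $w>0$. Both sides are holomorphic on $\operatorname{Re}w>0$: the left because $|G_w|\le G_{\operatorname{Re}w}$, and the right because $w^2+z^2\notin(-\infty,0]$. They therefore agree on this half plane, and the second identity is the Fourier transform of the first. Fubini's theorem applies in both steps, since $q$ and $G_1(\|\cdot\|)$ are integrable. ∎

The second identity in (4) is an inverted form of a Laplace transform computed by Zastavnyi and Trigub (2002, Equation (44)); see also Porcu, Zastavnyi and Bevilacqua (2017), who use that transform to study positivity. Ward (2011) inverts it by partial fractions for the original Wendland functions in odd dimensions. A mixture in the opposite direction, from Wendland to Matérn, appears in Emery, Porcu and White (2021). Here we use (4) to replace the ${}_1F_2$ expansion by a direct estimate.

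**Lemma 2.** *Let $0<\delta<\min(2,\mu-\lambda)$. Then*

$$\left|\frac{z^{2\lambda}\widehat\varphi_{\mu,\kappa}(z)}{cA_\mu}-1\right|\le Cz^{-\delta}\qquad\text{for all } z>0 .$$

*Proof.* By Lemma 1, the quantity inside the absolute value equals

$$\int_{\mathbb R}\big\{(1+w^2/z^2)^{-\lambda}-1\big\}\,q(t)\,dt .$$

The modulus of the integrand is even in $t$, and $|q(t)|=C|w|^{-\mu}$. We claim that, for $t\ge0$,

$$|w|^{-\mu}\,\big|(1+w^2/z^2)^{-\lambda}-1\big|\le Cz^{-\delta}\big(|w|^{\delta-\mu}+|w-iz|^{\delta-\mu}\big). \tag{5}$$

This suffices, because the two terms in parentheses are translates of each other as functions of $t$, and they are integrable on $\mathbb R$ since $\mu-\delta>\lambda\ge1$.

If $|w|\le z/2$, then $|(1+w^2/z^2)^{-\lambda}-1|\le C(|w|/z)^2\le C(|w|/z)^\delta$, which gives (5).

If $|w|>z/2$, we bound the two terms of the difference separately. First, $|w|^{-\mu}\le (2/z)^{\delta}|w|^{\delta-\mu}$. Next, $|w+iz|\ge z$ implies $|1+w^2/z^2|\ge|w-iz|/z$. Since $|w|$ exceeds both $z/2$ and $|w-iz|/3$,

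$$|w|^{-\mu}\,|1+w^2/z^2|^{-\lambda}
\le\Big(\frac z2\Big)^{-\lambda-\delta}\Big(\frac{|w-iz|}3\Big)^{-(\mu-\lambda-\delta)}\Big(\frac{|w-iz|}z\Big)^{-\lambda}
=Cz^{-\delta}|w-iz|^{\delta-\mu}.$$

This proves (5). ∎

## 3. Equivalence of Gaussian measures under GW models

Let $D\subset\mathbb R^d$ be bounded and infinite. All measures are restricted to the $\sigma$-algebra generated by $\{Z(s),s\in D\}$, and $P_0\equiv P_1$ means mutual absolute continuity. We write $P(\cdot)$ for the zero mean Gaussian measure with a given covariance function or spectral density. We recall the classical criterion; see also Ibragimov and Rozanov (1978, Chapter III).

**Theorem 1** (Feldman, 1958; Hájek, 1958). *Let $P_0,P_1$ be zero mean Gaussian measures. Let $V$ be the real linear span of $\{Z(s),s\in D\}$ and $H$ its closure in $L^2(P_0)$. Then $P_0\equiv P_1$ if and only if*

$$E_1(XY)=\langle(I+T)X,Y\rangle_H,\qquad X,Y\in V,$$

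*for a self-adjoint Hilbert–Schmidt operator $T$ on $H$ such that $I+T$ is injective. Otherwise the two measures are orthogonal.*

We say that a function $f$ on $\mathbb R^d$ *has tail constant* $\theta>0$ if it is measurable, even, bounded and nonnegative, and if for some $\delta>d/2$

$$f(\omega)=c\,\|\omega\|^{-2\lambda}\big\{\theta+O(\|\omega\|^{-\delta})\big\},\qquad\|\omega\|\to\infty .$$

Such a function is integrable, and so is a spectral density.

The sufficiency in the next lemma is a case of the criterion of Skorokhod and Yadrenko (1973). We include a proof by a pointwise kernel bound, an approach found in van Zanten (2007) and Castruccio (2026). The reduction of necessity to proportional covariances follows Zhang (2004).

**Lemma 3.** *If $f_0$ and $f_1$ have tail constants $\theta_0$ and $\theta_1$, then $P(f_0)\equiv P(f_1)$ if and only if $\theta_0=\theta_1$.*

*Proof.* Let $m(\omega)=c\max(1,\|\omega\|)^{-2\lambda}$. We first show that $P(f)\equiv P(\theta m)$ whenever $f$ has tail constant $\theta$. By rescaling the field we may take $\theta=1$. Then $g=f/m-1$ is bounded and square integrable.

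Identify $\sum_k a_kZ(s_k)\in V$ with $p(\omega)=\sum_k a_ke^{i\omega's_k}$. For $P_0=P(m)$, this makes $H$ a closed real subspace of $L^2(m\,d\omega)$. Inner products of its elements are real, because $m$ is even and $p(-\omega)=\overline{p(\omega)}$. The covariance under $P(f)$ is represented by $I+T$, where $T$ is the bounded self-adjoint operator on $H$ defined by

$$\langle Tp,\tilde p\rangle=\int p\,\overline{\tilde p}\;g\,m\,d\omega .$$

By the Cauchy–Schwarz inequality, $\|Tp\|\le\|gp\|$ in the norm of $L^2(m\,d\omega)$.

Since $D$ is bounded, there is a Schwartz function $\psi$ with $\int e^{-i\xi's}\psi(\xi)\,d\xi=1$ for all $s\in D$. Thus every $p\in V$ satisfies

$$p(\omega)=\int p(\xi)\,\frac{\psi(\omega-\xi)}{m(\xi)}\,m(\xi)\,d\xi .$$

Choose an orthonormal basis $(p_j)$ of $H$ inside $V$. Bessel's inequality and the bound $m(\omega)/m(\xi)\le(1+\|\omega-\xi\|)^{2\lambda}$ give

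$$m(\omega)\sum_j|p_j(\omega)|^2\le\int|\psi(\omega-\xi)|^2\,\frac{m(\omega)}{m(\xi)}\,d\xi\le C .$$

Hence $\sum_j\|Tp_j\|^2\le\sum_j\|gp_j\|^2\le C\int g^2\,d\omega<\infty$, and $T$ is Hilbert–Schmidt.

Suppose that $(I+T)p=0$ for some $p\in H$. Then $\int|p|^2f\,d\omega=0$, so $p$ vanishes almost everywhere outside a ball. Convergence in $L^2(m\,d\omega)$ implies convergence as tempered distributions, so $p$ is the Fourier transform of a distribution supported in the compact set $\overline D$. Such a transform is real analytic, and therefore $p=0$. Theorem 1 now gives $P(f)\equiv P(m)$.

It remains to compare $P(\theta_0m)$ with $P(\theta_1m)$. For this pair, $T=(\theta_1/\theta_0-1)I$. The space $H$ is infinite dimensional, because $D$ is infinite and distinct exponentials are linearly independent. So $T$ is Hilbert–Schmidt only if $\theta_0=\theta_1$, in which case the two measures coincide. ∎

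We can now prove the main result. To each model we attach the number

$$\theta(\varphi_{\mu,\kappa,\beta,\sigma^2})=\frac{\Gamma(\mu+2\kappa+1)}{\Gamma(\mu)}\,\frac{\sigma^2}{\beta^{2\kappa+1}},\qquad
\theta(\mathcal M_{\nu,\alpha,\sigma^2})=\frac{\sigma^2}{\alpha^{2\nu}}. \tag{6}$$

**Theorem 2.** *Let $d\in\{1,2,3\}$ and $\kappa\ge0$, and let $D\subset\mathbb R^d$ be any bounded infinite set. Let each of $\rho_0,\rho_1$ be either a GW covariance function with smoothness $\kappa$ and $\mu>\lambda+d/2$, or a Matérn covariance function with smoothness $\nu=\kappa+1/2$. Then $P(\rho_0)\equiv P(\rho_1)$ if and only if $\theta(\rho_0)=\theta(\rho_1)$. In particular, for $\mu>\lambda+d/2$,*

$$P(\varphi_{\mu,\kappa,\beta_0,\sigma_0^2})\equiv P(\varphi_{\mu,\kappa,\beta_1,\sigma_1^2})
\quad\Longleftrightarrow\quad
\frac{\sigma_0^2}{\beta_0^{2\kappa+1}}=\frac{\sigma_1^2}{\beta_1^{2\kappa+1}}. \tag{7}$$

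*Proof.* The GW spectral density is $\sigma^2\beta^d\,\widehat\varphi_{\mu,\kappa}(\beta z)$, and $d-2\lambda=-(2\kappa+1)$. The hypotheses allow us to choose $\delta$ with $d/2<\delta<\min(2,\mu-\lambda)$. By Lemma 2, this density has the tail constant given in (6). By (1), the same is true of the Matérn density, with $\delta=2$. Now apply Lemma 3. ∎

Statement (7) is Theorem 4 of BFFP. Taking one model from each class gives their Theorems 5 and 6, and shows that the relation between variances and scales imposed there is also necessary. Theorem 2 also allows the two GW models to have different values of $\mu$, as does Theorem 1 of Bevilacqua et al. (2025).

## 4. ML estimation of the microergodic parameter of the GW model

For each $n$, let $\boldsymbol Z_n$ be the vector of observations at $n$ distinct points of $D$. The designs need not be nested. Let $R_n(\beta)$ be the correlation matrix of $\boldsymbol Z_n$ under $\varphi_{\mu,\kappa,\beta,1}$, with $\mu$ and $\kappa$ known. For a given $\beta$, the likelihood is maximized at the variance

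$$\hat\sigma_n^2(\beta)=\boldsymbol Z_n'R_n(\beta)^{-1}\boldsymbol Z_n/n .$$

BFFP obtain the limit behavior of $\hat\sigma_n^2(\beta)/\beta^{2\kappa+1}$ for fixed $\beta$ when $\mu>\lambda+d/2$ (their Theorem 8), and for estimated $\beta$ when $\mu\ge\lambda+3$ (their Theorem 9). The stronger condition makes the statistic monotone in $\beta$, so that it can be bracketed as in Kaufman and Shaby (2013). We keep the bracketing idea, but apply it to envelopes of the spectral densities.

If $f$ has a tail constant, let $\Sigma_n(f)$ be the covariance matrix of $\boldsymbol Z_n$ under $P(f)$. It is nonsingular because $f>0$ outside a ball. Put $Q_n(f)=\boldsymbol Z_n'\Sigma_n(f)^{-1}\boldsymbol Z_n$. The next lemma adapts the argument of Rényi (1958) that a central limit theorem survives an absolutely continuous change of measure.

**Lemma 4.** *If $P_0\equiv P(f)$, then under $P_0$ we have $Q_n(f)/n\to1$ almost surely and*

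$$W_n:=\frac{Q_n(f)-n}{\sqrt{2n}}\xrightarrow{\ \mathcal D\ }\mathcal N(0,1).$$

*Proof.* We compute under $P(f)$, where $Q_n(f)$ has the $\chi^2_n$ law. Since $E\{Q_n(f)/n-1\}^4=O(n^{-2})$, the Borel–Cantelli lemma gives almost sure convergence, and this passes to $P_0$.

For the second assertion, we show that for real $x$ and every $L\in L^1(P(f))$,

$$E\big(Le^{ixW_n}\big)\to E(L)\,e^{-x^2/2}. \tag{8}$$

Taking $L=dP_0/dP(f)$ then finishes the proof. By density in $L^1$, we may assume that $L$ is a bounded function of the values of $Z$ at $k$ fixed sites.

Let $n>k$. Within the span of the components of $\boldsymbol Z_n$, the variables uncorrelated with those $k$ values form a subspace of dimension at least $n-k$. Choose an orthonormal basis $Y_1,\dots,Y_n$ of the span whose first $n-k$ members lie in this subspace. Then $Q_n(f)=\sum_jY_j^2$. The first $n-k$ terms form a $\chi^2_{n-k}$ variable independent of $L$, and the remaining $k$ terms contribute $O_P(n^{-1/2})$ to $W_n$. The ordinary central limit theorem gives (8). ∎

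**Theorem 3.** *Let $d\in\{1,2,3\}$, $\kappa\ge0$ and $\mu>\lambda+d/2$. Let $Z$ have law $P_0=P(\varphi_{\mu,\kappa,\beta_0,\sigma_0^2})$, and put $\eta_0=\sigma_0^2/\beta_0^{2\kappa+1}$. Let $\hat\beta_n$ be any statistics with values in a compact interval $J\subset(0,\infty)$, for instance a constant or the ML estimator over $J$. Then $\hat\eta_n=\hat\sigma_n^2(\hat\beta_n)/\hat\beta_n^{2\kappa+1}$ satisfies*

1. *$\hat\eta_n\to\eta_0$ almost surely;*
2. *$\sqrt n\,(\hat\eta_n-\eta_0)\xrightarrow{\ \mathcal D\ }\mathcal N(0,2\eta_0^2)$.*

*Proof.* Let $f_\beta(\omega)=\eta_0\beta^{2\lambda}\widehat\varphi_{\mu,\kappa}(\beta\|\omega\|)$. This is the GW spectral density with support $\beta$ and variance $\eta_0\beta^{2\kappa+1}$, so $n\hat\eta_n/\eta_0=Q_n(f_{\hat\beta_n})$. Define

$$f_-=\min_{\beta\in J}f_\beta,\qquad f_+=\max_{\beta\in J}f_\beta .$$

These functions are continuous, even, bounded and nonnegative. The error $C(\beta\|\omega\|)^{-\delta}$ given by Lemma 2 is $O(\|\omega\|^{-\delta})$ uniformly in $\beta\in J$. Hence $f_-$ and $f_+$ have tail constant $A_\mu\eta_0$, as does the true density $f_{\beta_0}$. By Lemma 3, $P(f_\pm)\equiv P_0$.

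For $\beta\in J$ we have $\Sigma_n(f_-)\preceq\Sigma_n(f_\beta)\preceq\Sigma_n(f_+)$ in the positive semidefinite order. Inversion reverses this order, so

$$Q_n(f_+)\le n\hat\eta_n/\eta_0\le Q_n(f_-).$$

Lemma 4 applies to both bounds. The first assertion follows at once, and the second follows by bracketing the distribution functions. ∎

Since $d/2<3$, Theorem 3 contains Theorems 8 and 9 of BFFP. Related limit theorems are given by Bevilacqua et al. (2025) for a hypergeometric family with estimated nuisance parameters, and by Simas and Wallin (2026) for regular grids with unknown smoothness.

## 5. Concluding remarks

The part of the proof that is specific to the GW class consists of the mixture (4) and the inequality (5). The two hypotheses of the equivalence theorem, $d\le3$ and $\mu>\lambda+d/2$, say exactly that there is a number $\delta$ between $d/2$ and $\min(2,\mu-\lambda)$.

Lemma 2 itself holds in every dimension and for every $\mu>\lambda$. In that range it shows that the ratio of the spectral densities of two models in (6) tends to the ratio of their values of $\theta$. These are the limits from which BFFP derive their results on prediction (their Theorem 10), so the ${}_1F_2$ expansion can be dispensed with in that computation as well.

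## References

Abramowitz, M. and Stegun, I. A. (1970). *Handbook of Mathematical Functions*. Dover, New York.

Bachoc, F., Porcu, E., Bevilacqua, M., Furrer, R. and Faouzi, T. (2022). Asymptotically equivalent prediction in multivariate geostatistics. *Bernoulli* **28**. arXiv:2007.14684.

Bevilacqua, M., Caamaño-Carrillo, C., Faouzi, T. and Emery, X. (2025). Parsimonious compactly supported covariance models in the Gauss hypergeometric class: identifiability, reparameterizations, and asymptotic properties. arXiv:2506.13646.

Bevilacqua, M., Faouzi, T., Furrer, R. and Porcu, E. (2019). Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics. *Ann. Statist.* **47** 828–856. arXiv:1607.06921.

Castruccio, S. (2026). A general framework for identifiability and estimation of microergodic parameters: the Matérn model and beyond. arXiv:2612.10006.

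Chernih, A. and Hubbert, S. (2014). Closed form representations and properties of the generalised Wendland functions. *J. Approx. Theory* **177** 17–33.

Emery, X., Porcu, E. and White, P. (2021). Flexible validity conditions for the multivariate Matérn covariance in any spatial dimension and for any number of components. arXiv:2101.04235.

Feldman, J. (1958). Equivalence and perpendicularity of Gaussian processes. *Pacific J. Math.* **8** 699–708.

Gneiting, T. (2002). Compactly supported correlation functions. *J. Multivariate Anal.* **83** 493–508.

Hájek, J. (1958). On a property of normal distributions of any stochastic process. *Czechoslovak Math. J.* **8** 610–618.

Ibragimov, I. A. and Rozanov, Y. A. (1978). *Gaussian Random Processes*. Springer, New York.

Kaufman, C. G. and Shaby, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* **100** 473–484.

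Porcu, E., Zastavnyi, V. P. and Bevilacqua, M. (2017). Buhmann covariance functions, their compact supports, and their smoothness. *Dolomites Res. Notes Approx.* **10** 33–42.

Rényi, A. (1958). On mixing sequences of sets. *Acta Math. Acad. Sci. Hungar.* **9** 215–228.

Simas, A. B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

Skorokhod, A. V. and Yadrenko, M. I. (1973). On absolute continuity of measures corresponding to homogeneous Gaussian fields. *Theory Probab. Appl.* **18** 27–40.

Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer, New York.

van Zanten, H. (2007). When is a linear combination of independent fBm's equivalent to a single fBm? *Stochastic Process. Appl.* **117** 57–70.

Ward, J. P. (2011). $L^p$ error estimates for approximation by Sobolev splines and Wendland functions on $\mathbb R^d$. arXiv:1103.5997.

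Zastavnyi, V. P. (2006). On some properties of Buhmann functions. *Ukrainian Math. J.* **58** 1184–1208.

Zastavnyi, V. P. and Trigub, R. M. (2002). Positive-definite splines of special form. *Sb. Math.* **193** 1771–1800.

Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* **99** 250–261.
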